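\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sind}{\operatorname{s-ind}}
\title[SL conifolds and singular moduli spaces]{Special Lagrangian conifolds: stability and singular moduli spaces}
\author{Claude}
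\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study moduli spaces of special Lagrangian (SL) conifolds in $\C^m$. Pacini proved that they are smooth if the singularities are stable and the convergence rates lie in certain ranges. We extend his theorem to mixed, exceptional and faster rates, and we prove its converse: every unstable SL cone models the only singularity of an SL conifold whose moduli space is not a topological manifold. If the stability index is at least $2$, the obstruction map can have any prescribed finite jet. In particular, every isolated complete intersection singularity occurs in these moduli spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A submanifold of a Calabi--Yau manifold is \textit{special Lagrangian} (SL) if it has half the dimension and both the K\"ahler form and the imaginary part of the holomorphic volume form vanish on it. SLs minimize volume \cite{HL}. They are expected to underlie Mirror Symmetry and new enumerative invariants, and both expectations rest on the behaviour of their moduli spaces.

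McLean \cite{McLean} showed that smooth compact SLs always have smooth moduli spaces. Pacini \cite{P0} and Marshall \cite{Marshall} did the same for \textit{asymptotically conical} (AC) SLs in $\C^m$ with non-exceptional rate $\lambda\in(2-m,2)$. Joyce \cite{J2} treated compact \textit{conically singular} (CS) SLs. There an obstruction space appears. It vanishes when the cones are \textit{stable}, \textit{i.e.} when their only homogeneous harmonic functions of degree in $[0,2]$ are those forced by the symmetries of $\C^m$.

Pacini \cite{P1} merged the two settings by studying \textit{conifolds} in $\C^m$, which have both CS and AC ends. His main result, \cite[Theorem 5.3]{P1}, assumes that the AC rates are non-exceptional and lie all in $(2-m,0)$ or all in $(0,2)$. It describes the moduli space locally as the zero set of a finite-dimensional obstruction map, and shows that it is smooth if all singularities are stable.

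Stability is rare. Among cones over tori in $\C^3$ only the Harvey--Lawson cone is stable, and its higher-dimensional analogues are not \cite{Haskins}. However, a non-zero obstruction space need not make a moduli space singular, and we know of no earlier example of a singular moduli space of SL conifolds. One could therefore hope to remove the hypothesis. Our goal is to show that it is exactly the right one, and to determine the role of the rates. We prove four results.
\begin{itemize}
\item The local description holds for all rates below $2$. With stable singularities, smoothness holds for mixed and exceptional rates down to an explicit threshold below $2-m$ (Theorem \ref{thm:smooth}). The threshold is sharp for planar ends in $\C^3$.
\item For $\lambda\in[2-m,0]$, a cone is stable \textit{if and only if} all conifolds with singularities modelled on it have moduli spaces which are topological manifolds (Theorem \ref{thm:converse}, Corollary \ref{cor:iff}).
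\item If the stability index is at least $2$, every finite jet is the jet of an obstruction map (Theorem \ref{thm:murphy}). The same is true for smooth AC SLs if fast decay is imposed on some ends.
\item Slow decay does not restore smoothness. In $\C^8$ and $\C^9$ it fails for every $\lambda\in[2-m,2)$ (Theorem \ref{thm:large}).
\end{itemize}

The examples are obtained by joining cones and planes with small Lawlor necks. Seen from a cone, a neck acts like a uniformly charged ellipsoid, and the obstruction map is the sum of the integrals of certain harmonic functions over these ellipsoids. The leading term is linear in the charges. Placing the necks on a nodal set exposes the next term, which is not.

The paper is organized as follows. Section \ref{s:review} reviews the analysis and deformation theory of conifolds. Section \ref{s:gluing} carries out the gluing and computes the obstruction map to second order. Section \ref{s:gates} builds configurations which impose given equations on their necks. The theorems are proved in Section \ref{s:moduli}, and Section \ref{ss:comparison} relates them to earlier work. We quote the Fredholm theory of the Laplacian and the Lagrangian neighbourhood and regularity theorems without proof.

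\medskip
\textbf{Important remark:} We always take $m\geq3$. As in \cite{P1}, conifolds are immersed and links are connected.

\section{Geometry and analysis of SL conifolds}\label{s:review}

Let $\omega$ be the K\"ahler form of $\C^m$ and $\psi:=\operatorname{Im}(dz_1\wedge\dots\wedge dz_m)$. We use $\Delta:=\operatorname{div}\nabla$. Set $G:=\SU(m)\ltimes\C^m$. Its Hamiltonians form a space $\m$, spanned by the constants, the real linear functions and the trace-free Hermitian forms. They restrict to harmonic functions on every SL \cite{Fu}.

\subsection{Review of the Laplace operator}

By a \textit{cone} $\cone$ we mean an SL cone with smooth connected link $\Sigma$. It is \textit{singular} if it is not a plane, and then we remove its vertex. Let $\Hm_\gamma$ be the space of harmonic functions $r^\gamma\sigma$, $\sigma\in C^\infty(\Sigma)$. The weight $\gamma$ is \textit{exceptional} if $\Hm_\gamma\neq0$. These weights form a discrete set, symmetric under $\gamma\mapsto2-m-\gamma$ and disjoint from $(2-m,0)$. Let $\gamma_1(\cone)$ be the least positive one. Set
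\[
N_\cone(\lambda):=\sum_{0\leq\gamma\leq\lambda}\dim\Hm_\gamma\ \ (\lambda\geq0),\qquad
N_\cone(\lambda):=-\sum_{\lambda<\gamma<0}\dim\Hm_\gamma\ \ (\lambda<0).
\]
The \textit{stability index} of a singular cone is $\sind(\cone):=N_\cone(2)-\dim(\m|_\cone)$, and $\cone$ is \textit{stable} if it is zero \cite{J2}.

A conifold $L$ has $s\geq0$ singular points, modelled on singular cones $\cone_i$ with rate $\mu>2$. It has $l\geq1$ AC ends, asymptotic to translates of cones $\cone'_j$ with rates $\lambda_j<2$. Rate $\lambda$ means that the distance from the cone is $O(r^{\lambda-1})$, with the corresponding bounds on derivatives \cite[Section 3]{P1}. Ends are labelled. We take $\mu$ so close to $2$ that $(2,\mu]$ contains no exceptional weight.

We write $C_{\mu,\lambda}$ for the weighted H\"older space of tensors of size $O(r^\mu)$ on the CS ends and $O(r^{\lambda_j})$ on the AC ends. Potentials are of class $C^{3,1/2}$, and each derivative taken lowers the class by one. The following facts are standard \cite{LM}, \cite{Marshall}, \cite{J1}.

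\begin{theorem}\label{thm:laplace}
(i) For non-exceptional weights, $\Delta:C_{\mu,\lambda}\to C_{\mu-2,\lambda-2}$ is Fredholm of index $\sum N_{\cone'_j}(\lambda_j)-\sum N_{\cone_i}(\mu)$. Its image is the annihilator of the harmonic functions in $C_{2-m-\mu,2-m-\lambda}$.

(ii) On an AC end let $u\in C_\beta$ and $\Delta u\in C_{\beta'-2}$, with $\beta'<\beta$ non-exceptional. If no exceptional weight lies between them, then $u\in C_{\beta'}$. If the end is exactly conical, or $\beta-\beta'$ is small, then $u$ is the sum of an element of $C_{\beta'}$ and of elements of $\Hm_\gamma$ with $\beta'<\gamma<\beta$. The summands depend continuously on $(u,\Delta u)$.
\end{theorem}

\subsection{Setting up the deformation problem}

Let $\M_L$ be the moduli space of SL deformations of $L$ with the same rates and the same data at infinity. The singular points and their cones may move under $G$. We recall its description from \cite[Theorem 3.9, Proposition 4.8 and Section 5]{P1}, which relies on \cite{J1}.

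Let $L$ be a Lagrangian conifold whose cones are SL, and fix a Lagrangian neighbourhood of it. Let $Z$ be the space of closed $1$-forms in $C_{\mu-1,\lambda-1}$. Let $\Y$ be the sum over $i$ of complements in $\mathrm{Lie}(G)$ to the symmetry algebra of $\cone_i$. A small pair $(y,\alpha)\in\Y\times Z$ defines a Lagrangian conifold: take the graph of $\alpha$, then move neighbourhoods of the singular points by $y$. Pulling back $\psi$ and dividing by the volume form of $L$ gives a smooth map
\[
F:\Y\times Z\to C_{\mu-2,\lambda-2},
\]
defined near $0$. Its zero set is homeomorphic to an open subset of the moduli space. Wherever $L$ is SL,
\[
dF[0](y,\alpha)=\Delta\chi(y)+\operatorname{div}\alpha,
\]
where $\chi(y)$ is a Hamiltonian for $y$, cut off away from the singular points. We let $E_0$ be the span of $s$ cut-off functions, each equal to $1$ near one singular point.

Suppose we solve all but finitely many of the equations $F=0$ by the Implicit Function Theorem, obtaining a finite-dimensional manifold. We call the remaining equations, in any coordinates on that manifold, an \textit{obstruction map}. Its zero set is a local model for the moduli space.

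\begin{lemma}\label{l:exceptional}
Let $\lambda^+_j>\lambda_j$ be such that $(\lambda_j,\lambda_j^+]$ contains no exceptional weight and $2\lambda^+_j-2<\lambda_j$. Then every SL conifold of rate $\lambda^+$ has rate $\lambda$, and the two moduli spaces are homeomorphic.
\end{lemma}
\begin{proof}
An AC end is the graph over its cone of a closed form $\eta+du$. Here $u\in C_{\lambda^+}$, and $\eta$ is the pull-back of a harmonic $1$-form on the link, which is zero if $\lambda<0$. The form $\eta$ is divergence-free and of size $r^{-1}$, so the SL equation gives $\Delta u\in C_{2\lambda^+-4}$. By Theorem \ref{thm:laplace}(ii), $u$ lies in $C_\lambda$ and depends continuously on the conifold in that norm.
\end{proof}

All the invariants below are right-continuous in $\lambda$. In proofs we may therefore replace $\lambda$ by $\lambda^+$, and we assume from now on that rates are non-exceptional.

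\begin{definition}
Let $\cone$ be singular and $\lambda>2-m$. Then $\Ob_\lambda(\cone)$ is the span of the harmonic functions $r^{2-m-\gamma}\sigma$ such that $r^\gamma\sigma\in\Hm_\gamma$, $\max(\lambda,0)<\gamma\leq2$, and $\sigma$ is $L^2$-orthogonal to $\m|_\Sigma$. For $\lambda\leq0$ its dimension is $\sind(\cone)$.

For a plane, $\Ob_\lambda(\cone)$ is the space of harmonic polynomials of degree less than $2-m-\lambda$.
\end{definition}

\begin{lemma}\label{l:piece}
In either case take $L=\cone$. If $\cone$ is singular and $\lambda>1$, keep only the rotations in $\Y$. Then the image of
\[
\Y\oplus(E_0\oplus C_{\mu,\lambda})\to C_{\mu-2,\lambda-2},\qquad (y,w)\mapsto\Delta(\chi(y)+w)
\]
is the annihilator of $\Ob_\lambda(\cone)$. The kernel $\K$ is zero if $\lambda<0$. It consists of the affine functions if $\cone$ is a plane and $\lambda>1$, and of the constants otherwise.
\end{lemma}
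\begin{proof}
For planes this is Theorem \ref{thm:laplace}(i) and Liouville's theorem. For a singular cone, the annihilator of $\Delta(C_{\mu,\lambda})$ is spanned by all harmonic functions $r^{2-m-\gamma}\sigma$ with $\gamma\geq0$ and $\lambda<\gamma\leq2$. Let $r^{\gamma'}\sigma'\in\m|_\cone$. By Green's formula, the Laplacian of its cut-off pairs with $r^{2-m-\gamma}\sigma$ to give a non-zero multiple of $\langle\sigma,\sigma'\rangle$. This determines the image. By separation of variables, a kernel element is a sum of homogeneous terms of degree in $[0,\lambda]$. Its behaviour at the vertex forces it to be constant.
\end{proof}

\section{Gluing with obstructions}\label{s:gluing}

\subsection{Lawlor necks}

Let $b_1,\dots,b_m>0$ be such that the ellipsoid $D_b:=\{\sum x_j^2/b_j\leq1\}$ has volume $1$. Set
\[
Q(t):=\frac{\prod(1+t^2/b_j)-1}{t^2},\qquad
\vartheta_j(t):=\int_{-\infty}^t\frac{dt'}{(b_j+t'^2)\sqrt{Q(t')}}.
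\]
The \textit{Lawlor neck} \cite{Lawlor}, \cite{Harvey} is
\[
\mathcal N_b:=\Big\{\big(e^{i\vartheta_j(t)}\sqrt{b_j+t^2}\,\hat x_j\big)_j:\ t\in\R,\ \hat x\in\mathbb S^{m-1}\Big\}.
\]
It is an AC SL of rate $2-m$, asymptotic to $\R^m$ and $\operatorname{diag}(e^{i\vartheta_j(\infty)})\R^m$. The angles $\vartheta_j(\infty)$ take all positive values with sum $\pi$. The Liouville form restricts to $dt/(2\sqrt Q)$. The \textit{waist} $\{t=0\}$ bounds a copy of $D_b$ in a Lagrangian plane. Since $\sum\vartheta_j(0)=\pi/2$, the form $\psi$ is a unit volume form on that plane.

As seen from $\R^m$, we call $\mathcal N_b$ \textit{positive} and its complex conjugate \textit{negative}, and we transport these notions by $G$. Seen from its other plane, a neck has the opposite sign. The neck of \textit{flux} $x\neq0$ is the neck with the sign of $x$, dilated by $|x|^{1/m}$. We view the \textit{shape} $b$ as a symmetric endomorphism of either plane, and call the neck \textit{round} if $b$ is scalar. Every SL plane carries necks of every sign and shape. The pairs of SL planes joined by a neck of a given sign form an open set.

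A \textit{piece} is the image under $G$ of a cone, together with a rate as in Lemma \ref{l:piece}. A \textit{leaf} is a planar piece of rate greater than $2-m$, so it has $\Ob=0$. A \textit{configuration} is a finite connected graph whose vertices are pieces. Each edge $e$ is a smooth intersection point $p_e$ of two pieces whose tangent planes are joined by a neck, together with a base flux $x^0_e$ of the appropriate sign. The points on any one piece are distinct, and all other intersections are ignored.

The necks will have fluxes $\epsilon^mx_e$, with $x$ near $x^0$, and the pieces will be translated by small vectors $\xi$. We need two regimes.
\begin{enumerate}
\item[(I)] All rates are below $1$, and $\xi=\epsilon^2c$. The parameter $c$ lies in a compact set and selects the moduli space. The variables are $a:=x$.
\item[(II)] There is one singular cone, and the other pieces are leaves, each attached to it by one neck. All rates equal some $\lambda\in(1,2)$. The vertex is pinned, \textit{i.e.} $\Y$ contains only rotations. The leaf at $p_e$ is translated by $\xi_e=\epsilon v_e$, with $v_e\in T_{p_e}\cone$ small. The variables are $a:=(x,v)$.
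\end{enumerate}
We write $a^0$ for the base point $x=x^0$, $v=0$. All constants below are independent of $\epsilon$, $a$ and $c$.

\subsection{Solving modulo the obstruction spaces}

Fix an edge, with tangent planes $\Pi_\pm$ at $\xi=0$. The translated pieces meet at a point $p_e(\xi)$. Composing two symplectic shears of $\Pi_+\oplus\Pi_-$ gives a symplectic chart
\[
\Upsilon(z)=p_e(\xi)+z+O(|z|^2+|\xi||z|),\qquad |z|<3r_0,
\]
which is smooth in $\xi$ and maps $\Pi_\pm$ into the two pieces. Set $\rho:=(|z|^2+\epsilon^2)^{1/2}$. For a fixed large $R$, the part of the neck outside $|z|\leq R\epsilon$ consists of graphs over $\Pi_\pm$. Their potentials are $O(\epsilon^m\rho^{2-m})$. We cut these off between the radii $r_0$ and $2r_0$ and insert the result using $\Upsilon$. This defines a connected Lagrangian conifold $L_a$.

The form $\Upsilon^*\psi-\psi$ is $O(\rho)$, has bounded derivatives and vanishes on $\Pi_\pm$. The neck is SL, and lies at distance $O(\epsilon^m\rho^{1-m})$ from $\Pi_\pm$ with slope $O(\epsilon^m\rho^{-m})$. Hence $\psi|_{L_a}$ is supported in the charts and
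\begin{equation}\label{eq:error}
\psi|_{L_a}=O(\epsilon^m\rho^{1-m}).
\end{equation}
The same bound holds after applying $\rho\nabla$ and $\partial_a$ any number of times.

A Lagrangian neighbourhood is determined by a family of transverse Lagrangians \cite[Section 4]{J1}. On each piece choose a family which is dilation-invariant near the ends and equals $\Upsilon(z+i\Pi_\pm)$ in the charts. On each neck choose one which equals $z+i\Pi_\pm$ along its ends, and rescale it by $\epsilon$. Together they give a neighbourhood of $L:=L_{a^0}$ of width comparable to $\rho$. For $a$ in a fixed small ball, $L_a$ is the graph of some $\beta_a\in Z$. In the charts $\rho^{-1}\beta_a$ is bounded, together with its derivatives by $\rho\nabla$ and $\partial_a$.

We will solve
\begin{equation}\label{eq:thick}
F(y,\beta_a+dw)=\phi
\end{equation}
for $U=(y,w,\phi)$. Here $y\in\Y$. The function $w\in E_0\oplus C_{\mu,\lambda}$ is \textit{normalized}, \textit{i.e.} orthogonal to $\K$ over a fixed compact domain of each piece. Finally $\phi\in\bigoplus_P\zeta_P\,\Ob(P)$, where $\zeta_P\geq0$ is a fixed bump function on the piece $P$. These domains and all cut-off functions are kept away from the charts. In the charts we measure $w$ with the weight $\rho^{5/2-m}$, and the equation with the weight $\rho^{1/2-m}$.

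\begin{prop}\label{p:glue}
For small $\epsilon$, and $a$ in a fixed ball about $a^0$, Equation \ref{eq:thick} has a locally unique solution $U(a)$. It is smooth in $a$, continuous in $c$, and satisfies $\|\partial_a^jU\|\leq C_j\epsilon^m$. The map
\[
\Psi(a)\in\bigoplus_P\Ob(P)^*,\qquad \Psi(a)(h):=-\int_Ph\,\phi
\]
is an obstruction map at each of its zeros. In regime (II) this is asserted at zeros with $v=0$, for the moduli space with pinned vertex.
\end{prop}
\begin{proof}
By \eqref{eq:error}, the linearization at $(a^0,0)$ differs by an operator of norm $O(\epsilon)$ from
\[
AU:=\Delta(\chi(y)+w)-\phi.
\]
On each piece the analogous operator is invertible, by Lemma \ref{l:piece}. The index of $\Delta$ is a sum over the ends, so $A$ has index $0$.

We claim that $\|U\|\leq C\|AU\|$. Otherwise there are $\epsilon_n\to0$ and $U_n$ of norm $1$ with $AU_n\to0$. A subsequence converges locally on the pieces minus the points $p_e$. Since $5/2-m>2-m$, the singularities of the limit at these points are removable, so the limit is zero. Apply the inverse on each piece to $U_n$, cut off near the necks. This shows that the norm of $U_n$ outside the charts tends to $0$. By Schauder estimates, $\rho^{m-5/2}|w_n|$ is then bounded below at some points where $\rho\to0$. Rescaling there gives a non-zero harmonic function of size $O(\rho^{5/2-m})$, either on a Lawlor neck or on $\R^m\setminus\{0\}$. In the second case the singularity is removable. In both cases the function decays at infinity, contradicting the maximum principle.

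Now divide both $U$ and the equation by $\epsilon^{m-1/2}$. In the charts $F$ is a smooth function of $\rho^{-1}\alpha$ and $\nabla\alpha$ with uniformly bounded derivatives, and $\epsilon^{m-1/2}\rho^{1/2-m}\leq1$. On the ends the analogous bounds follow from $\mu>2>\lambda$. So the rescaled map has uniformly bounded derivatives of all orders in $(a,U)$ on a fixed ball. At $U=0$ it is $O(\epsilon^{1/2})$ by \eqref{eq:error}, as are its $a$-derivatives. The Implicit Function Theorem gives $U(a)$ and the estimates.

Since $\Psi(a)=0$ if and only if $\phi=0$, it remains to show that $(a,w)\mapsto\beta_a+dw$ is a local diffeomorphism onto $Z$. Cut $L$ along the waists. Any $\alpha\in Z$ is exact on each part, because it is exact near the singular point and $m\geq3$. Choose the primitive which is a normalized function, plus a linear function vanishing at $p_e$ on the leaves of regime (II). Record the jumps of these primitives across the waists, and these linear functions. This defines a linear map on $Z$, whose kernel consists of the forms $dw$ with $w$ normalized. For $\beta_a$, the linear functions are an invertible linear function of $v$. At $v=0$ the jump across $e$ is the change in the integral of the Liouville form along the neck. This is a non-zero multiple of $|x_e|^{2/m}-|x^0_e|^{2/m}$, which proves the claim.
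\end{proof}

\subsection{Expansion of the obstruction map}

Fix a piece $P$ and $h\in\Ob(P)$. For an edge $e$ on $P$, let $P'$ be the other piece and $x_e$ the flux as seen from $P$. Let $\ell$ be the affine function which vanishes on the affine tangent plane of $P'$ at $p_e$ and has $d\ell=dh$ on $T_{p_e}P$. Set, at $p_e$,
\begin{equation}\label{eq:q}
q_e(h):=\frac{\tr\big(b\,\nabla^2(h-\ell|_P)\big)+\tr\big(b\,\nabla^2(\ell|_{P'})\big)}{2(m+2)}.
\end{equation}
Both Hessians are trace-free, so $q_e=0$ if the neck is round.

\begin{prop}\label{p:expand}
Let $j\in\{0,1,2\}$, and suppose that $h(p_e(\xi))=O(\epsilon^j)$ for all edges $e$ on $P$. Then
\[
\epsilon^{-m}\Psi(a)(h)=\sum_ex_e\Big(h(p_e(\xi))+\epsilon^2|x_e|^{2/m}q_e(h)\Big)+\epsilon^j\mathcal R(a),
\]
where $\mathcal R\to0$ in $C^\infty$ near $a^0$ as $\epsilon\to0$, uniformly in $c$.
\end{prop}
\begin{proof}
\textit{Step 1: boundary terms.} Write $P_+=P$ and $P_-=P'$. For $R\epsilon\leq|z|\leq r_0$, the solution consists of SL graphs of forms $du$ over $P_\pm$. By Proposition \ref{p:glue},
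\[
|\nabla^iu|\leq C\epsilon^m\rho^{2-m-i}\ \ (i\leq2),\qquad\text{hence}\qquad|\Delta u|\leq C\epsilon^{2m}\rho^{-2m}.
\]
Let $S_\pm\subset P_\pm$ be the spheres $|z|=r_0$. For $g$ harmonic on the ball bounded by $S_\pm$, set
\[
K_\pm(g):=\int_{S_\pm}(g\star du-u\star dg).
\]
On the rest of $P$, $u$ extends as $w$ plus a function supported in the charts. There $\Delta(\chi(y)+u)=\phi+O(\epsilon^{2m})$ in the weighted norm. Lemma \ref{l:piece} and Green's formula give
\[
\Psi(a)(h)=\sum_eK_+(h)+O(\epsilon^{2m}).
\]

\textit{Step 2: cubic terms.} If $g=O(|z|^3)$, then Green's formula on the annulus gives
\[
|K_\pm(g)|\leq C\epsilon^{m+3}+C\epsilon^{2m}\int_{R\epsilon}^{r_0}\rho^{2-m}d\rho\leq C\epsilon^{m+3}|\log\epsilon|.
\]

\textit{Step 3: conservation laws.} We use the moment conditions of Fu \cite{Fu}. For $f\in\m$ define $V$ by $\iota_V\omega=df$. As $V$ preserves $\psi$, we have $\iota_V\psi=d\eta_f$, with $\eta_f$ given by the radial homotopy formula at $p_e(\xi)$. The form
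\[
\Xi_f:=f\psi+\omega\wedge\eta_f
\]
vanishes on all SLs. It is closed, because $d\Xi_f=\iota_V(\omega\wedge\psi)=0$. A primitive of $\Xi_f$ therefore restricts to a closed form on the neck of the solution. Let $I(f)$ be its period over the waist, oriented like $S_+$.

The graph over $S_\pm$ is homologous to $\pm$ the waist. It bounds the union of a ball in $P_\pm$, where $\Xi_f=0$, and of the cylinder swept out by the graphs of $t\,du$, $0\leq t\leq1$. To first order the normal velocity of this cylinder is $J\nabla u$. Along $P_\pm$ we have
\[
\iota_{J\nabla u}\psi=\star du,\qquad\iota_{J\nabla u}\omega=-du,\qquad d\eta_f=-\star df.
\]
Thus
\[
\pm I(f)=\int_{S_\pm}(f\star du-du\wedge\eta_f)+O(\epsilon^{2m})=K_\pm(f)+O(\epsilon^{2m}).
\]

\textit{Step 4: evaluation.} Work at $p:=p_e(\xi)$. Every trace-free quadratic form on an SL plane is the restriction of a trace-free Hermitian form. So there are such forms $A_\pm$, centred at $p$, with
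\[
h=h(p)+\ell+A_++O(|z|^3)\ \text{ on }P_+,\qquad 0=\ell+A_-+O(|z|^3)\ \text{ on }P_-.
\]
Apply Steps 2 and 3 to both identities and add the results. The terms $I(\ell)$ cancel, leaving
\[
K_+(h)=I\big(h(p)+A_+-A_-\big)+O(\epsilon^{m+3}|\log\epsilon|).
\]
After dilation by $\epsilon^{-1}$ about $p$, the waist of the solution is $O(\epsilon^{1/2})$-close in $C^1$ to the waist of the neck of flux $x_e$. By homogeneity, replacing it by the model waist changes the right-hand side by $O(\epsilon^{m+1/2}|h(p)|+\epsilon^{m+5/2})$.

On the ellipsoid bounded by the model waist, $\omega=0$ and $\psi$ is the volume form times the sign of $x_e$. (This sign is fixed by Step 3 with $f=1$, since the end of $\mathcal N_b$ over $\R^m$ is the graph of an outward-pointing gradient.) By symmetry only the diagonal parts of $A_\pm$ contribute, and these take the same form on the plane of the ellipsoid as on $\Pi_\pm$. Since $\int_{D_b}x_i^2=b_i/(m+2)$, we obtain the stated formula with $\mathcal R=O(\epsilon^{1/2})$.

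\textit{Step 5: derivatives.} Proposition \ref{p:glue} gives $\|\mathcal R\|_{C^n}\leq C_n\epsilon^{-2}$ for every $n$. Interpolation gives $\|\mathcal R\|_{C^i}\leq C\epsilon^{(1-i/n)/2-2i/n}$, which tends to $0$ if $n$ is large.
\end{proof}

We will pass to the limit using two standard facts. First, suppose some of the limit equations can be solved for some of the variables, with invertible Jacobian. Then the same holds for small $\epsilon$, and the remaining equations again converge in $C^\infty$. Second, if continuous maps converge uniformly to a smooth map which is a submersion at one of its zeros, then they have zeros converging to it. This follows from Brouwer's theorem.

\section{Prescribing the obstruction map}\label{s:gates}

In this section we work in regime (I). We fix either a singular cone $\cone$ and $\lambda\in(2-m,1)$, or a plane $\cone$ and $\lambda<-m$. Set $\Ob:=\Ob_\lambda(\cone)$ and assume $k:=\dim\Ob\geq1$. By Proposition \ref{p:expand}, each copy of $\cone$ in a configuration imposes the limit equations
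\begin{equation}\label{eq:linear}
\sum_ex_e\,h'(p_e)=0\qquad(h'\in\Ob).
\end{equation}

\subsection{Necks on a nodal set}

\begin{lemma}\label{l:nodal}
There is a non-zero $h\in\Ob$ with the following properties.
\begin{enumerate}
\item There are regular zeros $p_1,\dots,p_{k-1}$ of $h$ whose evaluation functionals form a basis of $(\Ob/\R h)^*$.
\item At each regular zero one can attach a leaf, by a neck of either sign, so that $q_e(h)$ is any given sufficiently small number.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h=r^\gamma\sigma\in\Ob$ so that the eigenvalue of $\sigma$ is as large as possible. Then $\sigma$ changes sign and $\gamma\neq1$. By Hopf's boundary point lemma, regular zeros are dense in the zero set of $h$.

Suppose $h'\in\Ob$ vanishes at all regular zeros. Then each homogeneous component $r^{\gamma'}\sigma'$ of $h'$ vanishes on the nodal set of $\sigma$. On a nodal domain, $\sigma$ is the first Dirichlet eigenfunction, and $\sigma'$ solves the Dirichlet problem with an eigenvalue which is no larger. So $\sigma'$ is a multiple of $\sigma$ there, and everywhere by unique continuation. This proves (1).

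At a regular zero, $n:=\nabla h/|\nabla h|$ is orthogonal to $\partial_r$. Homogeneity gives $\nabla^2h(\partial_r,n)=(\gamma-1)|\nabla h|/r\neq0$. Also $\nabla^2(\ell|_\cone)(\partial_r,\cdot)=0$, because the second fundamental form of a cone annihilates $\partial_r$. For a leaf the second term of \eqref{eq:q} vanishes. Take $b$ proportional to $\mathrm{Id}+t(\partial_r\otimes n+n\otimes\partial_r)$. Then $q_e(h)$ is $t$ times a continuous non-zero factor, which proves (2).
\end{proof}

Suppose that all necks on a copy of $\cone$ lie at regular zeros of $h$. Translate the neighbouring piece at $p_e$ by $\epsilon^2c_e\nabla h/|\nabla h|^2$, so that $h(p_e(\xi))=\epsilon^2c_e+O(\epsilon^4)$. Then \eqref{eq:linear} contains only $k-1$ equations. By Proposition \ref{p:expand} with $j=2$, the last limit equation is
\begin{equation}\label{eq:nonlinear}
\sum_ex_e\big(c_e+q_e|x_e|^{2/m}\big)=0,\qquad q_e:=q_e(h).
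\end{equation}
We will attach leaves at $p_1,\dots,p_{k-1}$ and give all the other necks base flux $1$. If $k\geq2$ we cluster these other necks around the $p_i$, with at least one near each. Then \eqref{eq:linear} determines the fluxes at the $p_i$ as linear functions of the others, and their base values are negative. We call this a \textit{nodal arrangement}. Set $\nu:=1+2/m$, which is not an integer.

\subsection{Gates and wires}

Assume now $k\geq2$. A \textit{gate} is a copy of $\cone$ with finitely many marked points. Leaves are attached at some of them, and the others are \textit{ports}, where other gates will be attached. Marked points are \textit{generic} if any $k$ of their evaluation functionals are independent. By unique continuation this is an open and dense condition.

\smallskip
\textit{Relays and splitters.} For $k+1$ generic points, the solutions of \eqref{eq:linear} form a line, and a non-zero solution has no zero entry. With three ports we call this gate a \textit{splitter}. With two ports $p,p'$ we call it a \textit{relay}. Let $h'$ span the functions in $\Ob$ which vanish at the $k-1$ leaves of a relay. Then its port fluxes are $-x$ and $\kappa x$, where $\kappa:=h'(p)/h'(p')$ is the \textit{gain}. Since $h'$ is harmonic and has a zero, it changes sign. So gains of both signs occur.

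\smallskip
\textit{Adders.} Let $\alpha_1,\dots,\alpha_n$ be non-zero numbers with sum $0$. In a relay, replace one port by $n-1$ ports very close to it, and call the $n$ ports $p'_i$. Give them fluxes $\alpha_iX_i/h'(p'_i)$. Then \eqref{eq:linear} determines the fluxes of the leaves and imposes $\sum\alpha_iX_i=0$. At $X_i=1$ the fluxes of the leaves are close to those in the relay, so they are non-zero.

\smallskip
\textit{Power gates.} Take a nodal arrangement whose other necks are $k$ ports, with fluxes $u\in\R^k$. Let all necks be round except the one at $p_1$, which has $q\neq0$. Its flux is $-\Lambda(u)$, with $\Lambda$ linear. Taking $c_e=0$ on the leaves, Equation \ref{eq:nonlinear} reads $c\cdot u=q\,\Lambda(u)^\nu$. Write $(1,\dots,1)=u'+u''$ with $0\neq u''\in\ker\Lambda$. Then $u'$ and $u''$ are independent, so we can choose $c$ with $c\cdot u'=0$ and $c\cdot u''=\tau q\,\Lambda(u')^\nu$. On substituting $u=Xu'+Yu''$, the equation becomes
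\begin{equation}\label{eq:power}
\tau Y=X^\nu,
\end{equation}
where $\tau$ is a parameter near $1$.

\smallskip
The next lemma removes all geometric constraints on how gates are connected. Its proof is a controllability argument of the kind used in \cite{BJKS}.

\begin{lemma}\label{l:wire}
Given two ports on gates placed anywhere in $\C^m$, and non-zero numbers $x,x'$, there is a \emph{wire} joining them. This is a chain of at least two relays, beginning and ending with round necks, whose equations force the fluxes at the two ports to be in the ratio $x:x'$. The necks have the signs required by the base values $x,x'$.
\end{lemma}
\begin{proof}
Attach a relay to each port by a round neck. It now suffices to join the two free ports, and by choosing the signs of these two gains we may assume $x>0>x'$.

An oriented orthonormal frame at a point of an SL is an element of $G$. Let $\mathcal U\subset\SU(m)$ be the non-empty open set of those $g$ for which a positive neck joins $\R^m$ to $g\R^m$. Let $T\subset G\times\R_+$ be the set of pairs $(t,\kappa)$, where $\kappa>0$ is the gain of a relay and $t$ is the relative position of frames at its two ports. Attaching a relay to a port of positive flux multiplies the pair (frame, flux) on the right by an arbitrary element of $\mathcal UT$. So it suffices to show that the semigroup $S$ generated by $\mathcal UT$ is all of $G\times\R_+$.

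The set $T$ has three properties. First, $T=T^{-1}$, by reversing relays. Second, $1\in\overline T$, by taking the ports close together. Third, $T\supset\{t_0\}\times I$ for an interval $I$ and some $t_0=(R_0,z_0)\in G$ with translation part $z_0\neq0$. To see this, fix the ports and all leaves but one. The functions in $\Ob$ which vanish at the fixed leaves have a basis $h_1,h_2$ dual to evaluation at the two ports. The gain is the value of $-h_2/h_1$ at the last leaf, and this is not locally constant.

By the second property, $\overline S\supset\mathcal U$. A closed subsemigroup of a compact group is a group, so $\overline S\supset\SU(m)$. Hence $\overline S$ contains $T$ and, by the first property, the group generated by $T$ and $\SU(m)$. By the third property this group contains $\R_+$ and the translations by $\SU(m)z_0$, so it is $G\times\R_+$. Thus $S$ is dense.

For $g_i\in\mathcal U$, the product $g_1t_0g_2t_0g_3$ has translation part $g_1(z_0+R_0g_2z_0)$. Varying $g_2$ changes its length, varying $g_1$ changes its direction, and varying $g_3$ changes the rotation part freely. So these products fill an open subset of $G$. Multiplying by $t_0$ and varying the gains, we see that $S$ contains a non-empty open set $O$. For any $g\in G\times\R_+$ the open set $gO^{-1}$ meets $S$, so $g\in S$.
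\end{proof}

\section{Moduli spaces of special Lagrangian conifolds}\label{s:moduli}

We begin with the smoothness theorem. Let $\Sigma_*$ be the union of the CS links and of those AC links with $\lambda_j<0$, and set $b^i_*:=\dim H^i(L,\Sigma_*;\R)$. Set $\delta:=1$ if all $\lambda_j<2-m$, and $\delta:=0$ otherwise.

\begin{theorem}\label{thm:smooth}
Let $L$ be a connected SL conifold in $\C^m$ with arbitrary rates $\lambda_j<2$, exceptional or not. Set
\[
d:=b^1_*-b^0_*-s+\delta+\sum_{j=1}^lN_{\cone'_j}(\lambda_j)-\sum_{i=1}^s\sind(\cone_i).
\]
Then $\M_L$ is locally homeomorphic to the zero set of a smooth map $\R^{d+p}\to\R^p$, for some $p\geq0$. If all singularities are stable and $\lambda_j\geq2-m-\gamma_1(\cone'_j)$ for all $j$, then $\M_L$ is a smooth manifold of dimension $d$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:exceptional} we may assume that the rates are non-exceptional. On the ends belonging to $\Sigma_*$, every form in $Z$ has a unique decaying primitive. On the other ends it is the pull-back of a closed form on the link plus an element of $dC_{\lambda_j}$, as in \cite[Section 2.3]{P1}. So $Z/dC_{\mu,\lambda}\simeq H^1(L,\Sigma_*)$, and the kernel of $d$ on $C_{\mu,\lambda}$ is $H^0(L,\Sigma_*)$. Also
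\[
\sum N_{\cone_i}(\mu)=s+\dim\Y+\sum\sind(\cone_i).
\]
By Theorem \ref{thm:laplace}, $dF[0]$ is Fredholm of index $d-\delta$. If $\delta=1$ then $\int F=0$ by Stokes' theorem, as the boundary terms at infinity are $O(r^{\lambda_j+m-2})$. In that case we restrict the target to functions of integral zero. The index is then $d$ in all cases, and the first claim follows.

Now assume the remaining hypotheses. A functional which annihilates the image of $dF[0]$ is given by a smooth function. It therefore suffices to show that the image contains every $f\in C_c^\infty(L)$, with $\int f=0$ if $\delta=1$.

Take $\lambda'\in(2-m,0)$. As in \cite{P1}, the map $\Delta:\chi(\Y)\oplus E_0\oplus C_{\mu,\lambda'}\to C_{\mu-2,\lambda'-2}$ is an isomorphism. Indeed it has index $0$ by stability, and it is injective by integration by parts. Solve $\Delta u=f$ in this space. In the same way, for $t\in\R^l$ we obtain a harmonic function $u_t$ with limit $t_j$ on the $j$-th AC end.

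These functions have no flux at the singular points. So the fluxes of $u_t$ at infinity sum to zero, and $\int|du_t|^2=\sum t_j\operatorname{flux}_j(u_t)$. The map from $t$ to these fluxes thus has only the constant vectors as kernel, and it is onto the hyperplane of sum zero. Hence we can choose $t$ so that $u-u_t$ has zero flux on every end with $\lambda_j<2-m$.

On such an end, $2-m$ is the only exceptional weight in $[\lambda_j,0)$, and the flux detects the coefficient of $r^{2-m}$. By Theorem \ref{thm:laplace}(ii), $u-u_t$ is a constant plus an element of $C_{\lambda_j}$ on every AC end. So $d(u-u_t)$ lies in $d\chi(\Y)+Z$, and $f$ is in the image.
\end{proof}

The next theorem shows that the stability assumption cannot be weakened.

\begin{theorem}\label{thm:converse}
Let $\cone$ be a singular cone and $\lambda\in[2-m,1)$, with $k:=\dim\Ob_\lambda(\cone)\geq1$. For every $n\geq\max(2,k)$ there is a connected SL conifold $L$, with rate $\lambda$ on all AC ends and exactly one singular point, modelled on $\cone$, such that the germ of $\M_L$ at $L$ is homeomorphic to the germ at $0$ of
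\[
\{t_0^2=t_1^2+\dots+t_n^2\}\subset\R^{n+1}.
\]
In particular $\M_L$ is not a topological manifold.
\end{theorem}
\begin{proof}
Take one copy of $\cone$ with a nodal arrangement consisting only of leaves. The necks at the $p_i$ are round and have $c_e=0$. There are $n+1$ further necks, with fluxes $x_0,\dots,x_n$. By Lemma \ref{l:nodal} we can arrange that $q_1=\dots=q_n>0$ and $q_0=-nq_1$. After eliminating the fluxes at the $p_i$, we obtain an obstruction map $f_\epsilon(x,c)$ which converges to
\[
f(x,c)=\sum_{e=0}^n(c_ex_e+q_ex_e^\nu).
\]
At $x_e=1$, $c_e=-\nu q_e$ we have $d_xf=0$ and $f=(1-\nu)\sum q_e=0$. The Hessian in $x$ is $\nu(\nu-1)\operatorname{diag}(q_e)$, of signature $(n,1)$.

The map $(x,c)\mapsto(f,d_xf)$ is a submersion at this point: varying $x$ changes only $d_xf$, and does so surjectively, while varying $c$ changes $f$. So for small $\epsilon$ there are nearby $x,c$ with $f_\epsilon=0$ and $d_xf_\epsilon=0$. The Hessian there still has signature $(n,1)$, and the Morse Lemma gives the local model. Removing the origin disconnects it locally, so it is not a manifold.
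\end{proof}

\begin{corollary}\label{cor:iff}
Let $\cone$ be a singular cone and $\lambda\in[2-m,0]$. Then $\cone$ is stable if and only if $\M_L$ is a topological manifold for every connected SL conifold $L$ of rate $\lambda$ whose singularities are all modelled on $\cone$.
\end{corollary}

\begin{remark}\label{r:sharp}
For a planar end, the bound in Theorem \ref{thm:smooth} is $\lambda_j\geq1-m$. The proof of Theorem \ref{thm:converse} applies unchanged when $\cone$ is a plane of rate $\lambda<-m$. It then gives a smooth AC SL whose moduli space is not a manifold.

For $m=3$ it also covers the remaining range $\lambda\in[-3,-2)$, so the bound is sharp. Here $\Ob$ consists of the affine functions, and we take $h$ linear. Replace the leaves at the non-round necks by Harvey--Lawson cones, which are stable and so have $\Ob=0$. In \eqref{eq:q} the first term vanishes. The Hessian in the second term is $\ell$ applied to the second fundamental form of $P'$. It is trace-free, and non-zero after a suitable rotation of $P'$ about $p_e$. Perturbing a round neck thus gives all small values of $q_e$, which is all that the proof needs.
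\end{remark}

With a second obstruction available, the finite-dimensional description in Theorem \ref{thm:smooth} is subject to no restriction at any finite order.

\begin{theorem}\label{thm:murphy}
Let $n,p,r\geq1$ and let $\Phi:\R^n\to\R^p$ be a polynomial map of degree at most $r$ with $\Phi(0)=0$. There is a connected SL conifold $L$ with an obstruction map whose Taylor polynomial of order $r$ at $L$ is $\Phi$. Either of the following can be prescribed.
\begin{enumerate}
\item All rates equal a given $\lambda\in[2-m,1)$, and all singularities are modelled on a given singular cone $\cone$ with $\dim\Ob_\lambda(\cone)\geq2$.
\item $L$ is smooth with planar ends. Some ends have a given rate $\lambda<-m$, and the others have rate $2-m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the functions $(1+\Lambda(t))^\nu$, where $\Lambda$ is a linear form on $\R^n$. Their $r$-jets at $0$ span all $r$-jets. This is because $\binom\nu j\neq0$ for all $j$, and the powers $\Lambda^j$ span the homogeneous polynomials of degree $j$. Choose finitely many forms $\Lambda_\alpha$, including $0$, for which the jets still span. Write
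\[
\Phi_i(t)=\sum_\alpha\beta_{i\alpha}(1+\Lambda_\alpha(t))^\nu+O(|t|^{r+1}).
\]
By repeating forms and splitting coefficients, we can assume that all $\beta_{i\alpha}\neq0$. Consider the system
\begin{gather*}
Y_0=X_0^\nu,\qquad Y_0=X_0,\\
X_{i\alpha}=X_0+\Lambda_\alpha(X_1-X_0,\dots,X_n-X_0),\qquad\tau_{i\alpha}Y_{i\alpha}=X_{i\alpha}^\nu,\\
\sum_\alpha\beta_{i\alpha}Y_{i\alpha}=0\qquad(i=1,\dots,p).
\end{gather*}
For $\tau_{i\alpha}=1$ it is solved by setting all variables equal to $1$. To each power equation adjoin $k$ variables $u$ and the linear equations $u=Xu'+Yu''$ which precede \eqref{eq:power}. These variables also have base value $1$.

We realize this system by a configuration. Represent each variable by a chain of splitters joined by wires, with one free port for each use of the variable. Close any spare ports with leaves. The equations of the chain make all its fluxes fixed multiples of the variable. Represent each linear equation by an adder and each power equation by a power gate. Place these gates anywhere, and join the corresponding ports by wires with the required ratios, using Lemma \ref{l:wire}. The resulting graph is connected. The parameters $\tau$ are realized by translating the relays adjacent to power gates by $O(\epsilon^2)$. No relay is adjacent to two such ports, so this does not alter any other limit equation.

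Each relay and splitter has $k$ equations, which determine $k$ of its fluxes from the remaining one. In each adder and power gate, $k-1$ equations determine the fluxes of the leaves. After these eliminations the limit equations are exactly the system above. Its first line gives $X_0=Y_0=1$, with invertible Jacobian because $\nu\neq1$. Its second line determines $X_{i\alpha}$ and $Y_{i\alpha}$. Setting $t_j:=X_j-1$, we obtain obstruction maps $\Psi_\epsilon(t,\tau)$ whose components converge to
\[
\sum_\alpha\beta_{i\alpha}\,\tau_{i\alpha}^{-1}(1+\Lambda_\alpha(t))^\nu.
\]
The $r$-jet of this limit at $t=0$ is a submersive function of $\tau$, and equals $\Phi$ at $\tau=1$. So for small $\epsilon$ there is $\tau$ for which the $r$-jet of $\Psi_\epsilon(\cdot,\tau)$ at $0$ is exactly $\Phi$. The solution at $t=0$ is the required conifold.
\end{proof}

A germ is \textit{finitely determined} if, for some $r$, it is contact equivalent to every smooth germ with the same $r$-jet. This holds for every polynomial germ whose complexification defines an isolated complete intersection singularity or an isolated point \cite{Wall}. By Theorem \ref{thm:murphy}, the zero sets of all such germs occur as germs of moduli spaces of SL conifolds.

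\begin{example}\label{e:HL}
The Harvey--Lawson cone is $\{(re^{i\theta_1},\dots,re^{i\theta_m}):\sum\theta_j=\theta_0\}$, for a suitable constant $\theta_0$. The eigenfunctions on its link are $e^{in\cdot\theta}$, with eigenvalue $\sum_{i<j}(n_i-n_j)^2$, \textit{cf.} \cite[Section 3.2]{J2}. If two entries of $n$ differ by at least $2$, the eigenvalue is at least $2m$. Equality holds only for the functions $e^{i(\theta_i-\theta_j)}$, which come from $\m$.

So $\Ob_\lambda$ corresponds to the functions $\exp(i\sum_{j\in A}\theta_j)$ for which $2\leq|A|\leq m-2$ and $|A|(m-|A|)=\gamma(\gamma+m-2)$ with $\max(\lambda,0)<\gamma\leq2$. For $m\geq4$ such exponents $\gamma$ exist, and they exceed $1$. Let $\gamma_*(m)$ be the largest. From $|A|=4$ and $|A|=3$ respectively we get $\gamma_*(8)=\gamma_*(9)=2$.

Theorem \ref{thm:murphy}(1) applies to these cones for all $m\geq4$ and $\lambda\in[2-m,1)$. In $\C^3$ it applies, for $\lambda\leq0$, to the torus cones of index at least $6$ studied in \cite{Haskins}.
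\end{example}

For $\lambda\geq1$ the pieces are free to translate, so a neck can slide off a nodal set. We prevent this from smoothing the moduli space by using symmetry.

\begin{theorem}\label{thm:large}
Let $m\geq4$ and $\lambda\in[2-m,\gamma_*(m))$. There is a connected SL conifold $L$ of rate $\lambda$, with exactly one singular point, modelled on the Harvey--Lawson cone, such that $\M_L$ is not a topological manifold. For $m=8$ and $m=9$ this covers every $\lambda\in[2-m,2)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:converse} and Lemma \ref{l:exceptional} we may assume $\lambda>1$. Let $\Gamma\simeq\mathbb Z_2^2$ be generated by the coordinate transpositions $(12)$ and $(34)$. They preserve $\omega$ and the cone, and they reverse both $\psi$ and the orientation of the cone. The fixed locus in the cone is $M:=\{\theta_1=\theta_2,\ \theta_3=\theta_4\}$. Set $\partial_1:=\partial_{\theta_1}-\partial_{\theta_2}$ and $\partial_2:=\partial_{\theta_3}-\partial_{\theta_4}$. Write
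\[
\Ob_\lambda=\Ob_0\oplus\Ob_1\oplus\Ob_2\oplus\Ob_{12},
\]
where the index records under which generators a function is odd.

The maps $h\mapsto h|_M$, $\partial_1h|_M$, $\partial_2h|_M$, $\partial_1\partial_2h|_M$ are injective on the four summands respectively. Indeed, each summand has a complex basis of signed sums over $\Gamma$-orbits of the sets $A$ in Example \ref{e:HL}. Up to a power of $r$, such a sum is sent to a non-zero multiple of the character with exponents
\[
\big(|A\cap\{1,2\}|,\ |A\cap\{3,4\}|,\ 1_{A\cap\{5,\dots,m\}}\big)\in\mathbb Z^{m-2}/(2,2,1,\dots,1).
\]
Since $A$ is neither empty nor everything, different orbits give different characters. Also $\Ob_{12}\neq0$, because $A$ can be chosen to meet each pair once. Fix a non-zero $h_*\in\Ob_{12}$.

Choose points $p_e\in M$ so that $h(p_e)$, $\partial_1h(p_e)$, $\partial_2h(p_e)$ span the duals of $\Ob_0$, $\Ob_1$, $\Ob_2$ respectively. Require also that $\partial_1\partial_2h_*(p_e)\neq0$ at more than $\dim\Ob_1+\dim\Ob_2$ of them. Add a close neighbour in $M$ to each point. We can then solve $\sum x^0_eh(p_e)=0$ on $\Ob_0$ with all $x_e^0$ close to $\pm1$. Attach leaves by round necks with these fluxes.

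This is a $\Gamma$-invariant configuration in regime (II). All choices in Section \ref{s:gluing} can be made invariantly, so $\Psi$ is equivariant by uniqueness. Write $v_e=v_e^0+z_e\partial_1+z'_e\partial_2$, with $v_e^0$ tangent to $M$. We have $p_e(\xi)=p_e+\epsilon v_e+O(\epsilon^2)$. Proposition \ref{p:expand}, with $j=0,1,1,2$, gives the following limits for the four components of $\Psi$:
\[
\sum x_eh(p_e),\qquad\sum x_ez_e\partial_1h(p_e),\qquad\sum x_ez'_e\partial_2h(p_e),\qquad\sum x_ez_ez'_e\partial_1\partial_2h(p_e).
\]
The first three form a submersion at $a^0$. So for small $\epsilon$ the first three components of $\Psi$ cut out a smooth $\Gamma$-manifold $W$. By symmetry, $W$ contains a fixed point $a^*=(x^*,0)$ close to $a^0$. The fourth component $\Psi_{12}$ vanishes on the fixed set of each non-trivial element of $\Gamma$. In particular $a^*$ defines an SL conifold $L$.

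The function $\Psi_{12}(h_*)$ does not vanish identically on $W$ near $a^*$. Indeed, its rescaled Hessian converges to the bilinear form $\sum x^0_ez_ez'_e\partial_1\partial_2h_*(p_e)$, restricted to subspaces of codimensions $\dim\Ob_1$ and $\dim\Ob_2$. This restriction is non-zero by our choice of points.

Translations act on $\M_L$ because $\lambda>1$. So $\M_L$ is locally homeomorphic to $X:=(W\cap\Psi_{12}^{-1}(0))\times\C^m$. Let $\Gamma$ act trivially on the second factor, and suppose that $X$ is a topological manifold near the fixed point. Borel's formula \cite[Chapter XIII]{Borel} states that
\[
\dim X-\dim X^\Gamma=\sum_H(\dim X^H-\dim X^\Gamma),
\]
where $H$ runs over the three subgroups of order $2$ and dimensions are taken at the fixed point. The same formula holds for $W\times\C^m$, which has the same fixed sets. So the two spaces have equal dimension. By invariance of domain $X$ is open in $W\times\C^m$, which contradicts the previous paragraph.
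\end{proof}

\subsection{Comparison to other results in the literature}\label{ss:comparison}

For non-exceptional rates lying all in $(2-m,0)$ or all in $(0,2)$, Theorem \ref{thm:smooth} is the result of \cite{P1} with $\mu$ close to $2$. For $s=0$ it is then the result of \cite{P0}, \cite{Marshall}. Its proof uses their framework, and Lemma \ref{l:exceptional} is close to the rate improvement results of \cite{J1}. The additions are the mixed and exceptional rates and the range below $2-m$. Theorems \ref{thm:converse}, \ref{thm:murphy} and \ref{thm:large} have no counterpart in those papers or in \cite{J2}.

Lawlor necks were glued into compact SLs by Butscher \cite{Butscher}, Lee \cite{Lee} and Joyce \cite{J5}, and into conifolds by Pacini \cite{P2}. The approximate solutions and weighted estimates of Proposition \ref{p:glue} follow that tradition. In \cite{P2} the remaining singularities must be stable, so no obstruction map arises. The main new analytic ingredient here is Proposition \ref{p:expand}.

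Dimler and Gaia \cite{DG} recently constructed SLs with boundary having prescribed, possibly unstable, conical singularities. Our examples have unstable singularities and no boundary, but they are immersed. Chen and Lien \cite{CL} showed that the Harvey--Lawson cones in $\C^8$ and $\C^9$ have obstructed deformations as cones. That is a different problem: in $\M_L$ the cones are fixed up to $G$, and our proofs do not use non-integrability.

Theorem \ref{thm:murphy} is a finite-order analogue of Vakil's ``Murphy's law'' \cite{Vakil}. The idea of assembling equations from elementary gates comes from universality theorems such as that of Kapovich and Millson for linkages \cite{KM}.

\subsubsection*{Concluding remarks}
Corollary \ref{cor:iff} settles the role of stability for decaying ends. Three questions are left open. For $\lambda\geq1$ we have produced singular moduli spaces only from the Harvey--Lawson cones, and we do not know whether every cone with $\Ob_\lambda\neq0$ produces one. For $\dim\Ob_\lambda=1$ there is no splitter, and we obtain only Theorem \ref{thm:converse}. Finally, prescribing finite jets does not show that every non-isolated real algebraic singularity occurs.

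\end{document}
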